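\documentclass{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{stat}[thm]{Statement}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}{Question}
\newtheorem{example}{Example}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\bE{{\mathbf E}}
\def\F{{\mathcal F}}
\def\D{{\mathcal D}}
\def\1{{\mathbf 1}}
\def\eps{\varepsilon}

\title{Preservation of normality forces periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be an ergodic measure on a shift space over a finite or countable alphabet. A set $S\subset\N$ preserves $\mu$-normality if the restriction to $S$ of every $\mu$-generic sequence is again $\mu$-generic. Kamae and Weiss described these sets for i.i.d.\ measures. Abrams and Downarowicz described them for measures of completely positive entropy and asked what happens in general. We solve this problem for sets with bounded gaps and all weakly mixing measures that are not pairwise independent: $S$ preserves $\mu$-normality if and only if it is built, up to density zero, of periodic patterns along which the process reproduces its own law. For any ergodic measure with non-periodic pair correlations, we show that the gaps of such a set are governed by systems with discrete spectrum. Two further theorems allow unbounded gaps. Preservation by any non-superficial set forces the symbols to be conditionally independent over the Pinsker factor. Also, a totally ergodic process that has the same law as just one of its subsequences, of positive lower density and with essentially non-periodic gaps, is i.i.d.
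\end{abstract}

\maketitle

\section{Introduction}

A sequence of digits is \emph{normal} if it is generic for the uniform Bernoulli measure. Wall~\cite{Wa} proved that a normal sequence remains normal when it is read along an arithmetic progression. Weiss~\cite{We} and Kamae~\cite{Ka} then found all sets with this property, and there are a great many of them:

\begin{stat}
A set of positive lower density preserves normality exactly when it is deterministic, that is, has entropy zero.
\end{stat}

The same problem can be posed for $\mu$-normality, which means genericity for an arbitrary ergodic measure $\mu$. Heersink and Vandehey~\cite{HV} discovered that even Wall's theorem fails for continued fractions. Abrams and Downarowicz~\cite{AD} explained this failure by a general theorem:

\begin{stat}\label{st2}
If $\mu$ has completely positive entropy (CPE) and is not i.i.d., then only ``superficial'' sets, made essentially of long intervals, preserve $\mu$-normality.
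\end{stat}

They also showed that this is false without CPE. For instance, the odd numbers preserve normality for the Thue--Morse measure. Their examples indicate that neither entropy nor disjointness decides the matter. They asked for a nontrivial necessary condition on a set that preserves $\mu$-normality, and for a checkable sufficient one \cite[Questions 1 and 2]{AD}. Three concrete questions arise:
\begin{enumerate}
\item Which measures admit a non-superficial normality-preserving set?
\item Wall's theorem survives, in part, for some dependent processes. Does anything survive of the Kamae--Weiss theorem, that is, of preservation along sets that are not periodic?
\item By a theorem of Ryll-Nardzewski~\cite{Ry}, an ergodic process that has the same law as all of its subsequences is i.i.d. When does one subsequence suffice?
\end{enumerate}

For the first question, we show that the symbols must be conditionally independent over the Pinsker factor (Theorem~\ref{thC}). Statement~\ref{st2} is the case where this factor is trivial. For the third, we show that one subsequence of positive lower density suffices unless periodicity intervenes (Theorem~\ref{thD}). Our main result, Theorem~\ref{thA}, concerns the second question. It gives a necessary and sufficient condition whose essence is this:

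\begin{stat}
If $\mu$ is weakly mixing and some two of its coordinates are dependent, then every set with bounded gaps that preserves $\mu$-normality is locally periodic.
\end{stat}

No assumption is made on entropy or on disjointness between the measure and the set. Non-superficial periodic sets do occur in this situation (Example~\ref{ex1}).

The proofs repeat the selection many times, each time at an independent random place in the set. Two coordinates then drift apart, and their correlation is a martingale. For the measures treated in~\cite{AD} distant coordinates are nearly independent, which settles the problem. We have no decay of correlations at our disposal. Instead we use the fact that an irregular set keeps perturbing the distance between the two coordinates by small amounts. We prove that infinitely many such perturbations, however rare, eliminate all non-periodic correlation.

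We do not settle the problem for all pairs $(\mu,S)$. The cases that remain are listed in Section~\ref{open}.

\section{Preliminaries}

\subsection{Normality and its preservation}
Let $\Lambda$ be a finite or countable alphabet. We identify a shift-invariant probability measure $\mu$ on $\Lambda^\N$ with the two-sided stationary process $X=(X_n)_{n\in\Z}$ that it defines. A sequence $x\in\Lambda^\N$ is \emph{$\mu$-normal} if every block $B$ occurs in $x$ with frequency $\mu([B])$. If the frequencies converge to these values along a subsequence of times, then $x$ \emph{quasi-generates} $\mu$. The \emph{pair correlations} of $\mu$ are the sequences
\[
n\mapsto\PP(X_0=a,\ X_n=b),\qquad n\ge1,
\]
where $a,b\in\Lambda$. The measure is \emph{pairwise independent} if $X_0$ and $X_n$ are independent for every $n\ge1$.

For $S=\{s_1<s_2<\cdots\}\subset\N$ put $x|_S=(x_{s_1},x_{s_2},\dots)$. The set $S$ \emph{preserves} $\mu$-normality if $x|_S$ is $\mu$-normal for every $\mu$-normal $x$, and \emph{destroys} it if this holds for no such $x$. It preserves $\mu$-normality \emph{almost surely} if $x|_S$ is $\mu$-normal for $\mu$-almost every $x$. For ergodic $\mu$, preservation implies almost sure preservation.

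Sets of lower density zero never preserve $\mu$-normality~\cite{AD}, so we consider sets of positive lower density. For these, $s_n\le Cn$ with some constant $C$. The measures quasi-generated by $\1_S$ are said to be \emph{derived from} $S$.

\subsection{Gap measures}
The \emph{gaps} of $S$ are $g_n=s_{n+1}-s_n$, and $S$ is \emph{syndetic} if they are bounded. A \emph{gap measure} of $S$ is a measure quasi-generated by the sequence $(g_n)$. We regard it as a measure on $\N^\Z$, invariant under the shift, which on this space we denote by $R$. If $s_n\le Cn$, the empirical measures of $(g_n)$ are tight and every gap measure $\nu$ has mean $\int y_0\,d\nu(y)\le C$. A set of positive lower density is \emph{superficial} in the sense of~\cite{AD} exactly when $g_n=1$ outside a set of density zero. Equivalently, its only gap measure is the point mass $\delta_{\bar1}$ at the constant sequence $1$.

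For $y\in\N^\Z$ define $r_n(y)$, $n\in\Z$, by $r_0(y)=0$ and $r_{n+1}(y)-r_n(y)=y_n$. Then
\begin{equation}\label{coc}
r_{m+n}(y)=r_m(y)+r_n(R^my),\qquad r_n(Ry)-r_n(y)=y_n-y_0 .
\end{equation}
Let $\mu_y$ be the law of $(X_{r_n(y)})_{n\in\Z}$. If $\nu$ is $R$-invariant, then $\int\mu_y\,d\nu(y)$ is shift-invariant. We say that $\nu$ \emph{fixes} $\mu$ if $\int\mu_y\,d\nu(y)=\mu$.

\begin{lem}\label{fix}
Let $\mu$ be ergodic and let $S$ have positive lower density.
\begin{enumerate}[(i)]
\item If $S$ preserves $\mu$-normality almost surely, then almost every ergodic component of every gap measure of $S$ fixes $\mu$.
\item Suppose that $\mu$ is disjoint from all measures derived from $S$. If every gap measure of $S$ fixes $\mu$, then $S$ preserves $\mu$-normality. Otherwise $S$ destroys it.
\end{enumerate}
\end{lem}

\begin{proof}
Let the gaps generate $\nu$ along $(n_i)$, and let $B$ be a block.

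(i) The expected frequency of $B$ among the first $n_i$ positions of $X|_S$ tends to $\int\mu_y([B])\,d\nu$. By bounded convergence it also tends to $\mu([B])$. Thus $\nu$ fixes $\mu$. Since $\mu$ is extreme among invariant measures, so do almost all ergodic components of $\nu$.

(ii) This is the computation used in~\cite{AD}. Let $x$ be $\mu$-normal. After passing to a subsequence, $(x,\1_S)$ generates along $(s_{n_i})$ a joining of $\mu$ with a derived measure, and this joining is the product. Let $u$ be a word of $|B|-1$ gaps. The proportion of $n\le n_i$ at which the gaps read $u$ and $x|_S$ reads $B$ then tends to $\int_{[u]}\mu_y([B])\,d\nu$. Summing over $u$, which tightness permits, we see that $x|_S$ generates $\int\mu_y\,d\nu$ along the subsequence. Every sequence of times has a subsequence generating a gap measure, so both claims follow.
\end{proof}

\subsection{Repeated selection}\label{rep}
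Let $\nu\neq\delta_{\bar1}$ be $R$-invariant and let $y^1,y^2,\dots$ be independent with law $\nu$. The \emph{distance chain} started at $n\in\Z$ is the Markov chain
\[
N_0=n,\qquad N_k=r_{N_{k-1}}(y^k).
\]
We write $N_k(n)$ when the starting point matters. By~\eqref{coc}, the differences $N_k(n+1)-N_k(n)$ form a copy of the chain started at $1$, and the chain started at $-n$ is a reflected copy of the one started at $n$. For $n\ge1$ the chain never decreases, and at each step it increases with conditional probability at least $\nu(y_0\ge2)>0$. Hence $|N_k|\to\infty$ almost surely whenever $n\ne0$.

\subsection{Standard facts}
Let $\Pi$ be the Pinsker $\sigma$-algebra of $X$. We use the following facts (see~\cite{Pa,Gl}). First, $\Pi$ is contained in the $\sigma$-algebra generated by $X_1,X_2,\dots$. Second, if $W_n=f(X_n)$ takes finitely many values, then the tail $\sigma$-algebra of $(W_n)_{n\ge1}$ is contained in $\Pi$, and the entropy of the process $W$ equals $H(W_0\mid\Pi,W_1,W_2,\dots)$. Third, two ergodic systems, one of which has discrete spectrum, are disjoint if they have no common eigenvalue other than~$1$.

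We also use L\'evy's conditional Borel--Cantelli lemma: events $A_k$ adapted to a filtration $(\mathcal G_k)$ occur infinitely often, almost surely, on the set where $\sum_k\PP(A_k\mid\mathcal G_{k-1})=\infty$.

\subsection{Known results}
Besides the theorems quoted in the introduction, the following are closest to our subject.
\begin{itemize}
\item The proof of non-preservation in~\cite{AD} rests on mixing of all orders. The solution of Rokhlin's problem announced in~\cite{OA} therefore extends it to all mixing measures that are not i.i.d. We do not use this. The conclusion is false for weakly mixing measures.
\item An ergodic process whose law is invariant under \emph{all} dilations $n\mapsto mn$ is i.i.d.\ (Jenvey~\cite{Je}; see~\cite{Fr} for the non-ergodic case).
\item A stationary process whose law is invariant under independent random thinning is exchangeable (see~\cite[Chapter 1]{Kal}).
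\end{itemize}

\section{Our results}

\subsection{Two kinds of periodicity}

\begin{defn}
A set of positive lower density is \emph{locally periodic} if each of its gap measures is carried by periodic points.
\end{defn}

Thus, apart from a negligible part, the set consists of long periodic stretches. The pattern may change from one stretch to the next. Arithmetic progressions and superficial sets are the simplest examples.

\begin{defn}
A stationary process $X$ is \emph{periodically independent} if, conditionally on $\Pi$, the variables $X_n$ are independent and, for some $p\ge1$, the conditional law of $X_n$ depends only on $n\bmod p$.
\end{defn}

Such a process has periodic pair correlations. If it is totally ergodic, for instance weakly mixing, then the conditional laws are constant and the process is i.i.d.

\subsection{Main results}

\begin{thm}\label{thA}
Let $\mu$ be weakly mixing and not pairwise independent. For a syndetic set $S$ the following are equivalent:
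\begin{enumerate}[(i)]
\item $S$ preserves $\mu$-normality;
\item $S$ preserves $\mu$-normality almost surely;
\item every gap measure of $S$ is carried by periodic points $y$ such that $\mu_y=\mu$.
\end{enumerate}
Moreover, if $y$ is periodic and $\mu_y=\mu$, then the average of $y$ over a period is an integer.
\end{thm}

Without weak mixing we obtain almost periodicity.

\begin{thm}\label{thB}
Let $\mu$ be ergodic and suppose that one of its pair correlations is not periodic. Let a syndetic set $S$ preserve $\mu$-normality almost surely. Then almost every ergodic component of every gap measure of $S$ has discrete spectrum, and either is periodic or shares with $\mu$ an eigenvalue other than $1$.
\end{thm}

Some assumption on $\mu$ is needed here, as the Kamae--Weiss theorem and \cite[Examples 5 and 6]{AD} show. The next two theorems allow unbounded gaps and make no assumption on correlations.

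\begin{thm}\label{thC}
Let $\mu$ be ergodic. If some non-superficial set of positive lower density preserves $\mu$-normality almost surely, then the variables $X_n$ are conditionally independent given $\Pi$.
\end{thm}

\begin{thm}\label{thD}
Let $X$ be a stationary process and let $S$ have positive lower density. Suppose that $(X_{s_n})_{n\ge1}$ and $(X_n)_{n\ge1}$ have the same law. Then $X$ is periodically independent, or there is $q\ge1$ such that $g_{n+q}=g_n$ for all $n$ outside a set of density zero.
\end{thm}

Finally, the destruction phenomenon of~\cite{HV,AD} extends to weakly mixing measures of any entropy.

\begin{cor}\label{corE}
Let $\mu$ be weakly mixing and not i.i.d. For every irrational $\beta>1$ the set $\{\lfloor\beta n\rfloor:n\in\N\}$ destroys $\mu$-normality. If $\mu$ is not pairwise independent, the same holds for every non-integer $\beta>1$. In that case it also holds for every syndetic set that is not locally periodic and whose derived measures are disjoint from $\mu$.
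\end{cor}

\section{Independence over the Pinsker factor}

For a finite set $F\subset\Z$, let $X_F$ be the word formed by the $X_i$, $i\in F$, in increasing order of $i$.

\begin{lem}\label{spread}
Let $X$ be stationary. Suppose that for every $n$ there are random $n$-element sets $F_k$, independent of $X$, such that $X_{F_k}$ has the law of $(X_1,\dots,X_n)$ and the smallest gap of $F_k$ tends to infinity in probability. Then the $X_i$ are conditionally independent given $\Pi$.
\end{lem}

\begin{proof}
Let $W_i=f(X_i)$ take finitely many values. If all gaps of a fixed $n$-element set $F$ are at least $m$, the chain rule gives $H(W_F)\ge nH(W_0\mid W_m,W_{m+1},\dots)$. On the other hand,
\[
H(W_1,\dots,W_n)=H(W_{F_k})\ge H(W_{F_k}\mid F_k).
\]
Letting $k\to\infty$ and then $m\to\infty$, we obtain $H(W_1,\dots,W_n)\ge nH(W_0\mid\Pi)$. Dividing by $n$ and passing to the limit yields
\[
H(W_0\mid\Pi,W_1,W_2,\dots)\ge H(W_0\mid\Pi).
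\]
So $W_0$ is conditionally independent of $(W_1,W_2,\dots)$ given $\Pi$. By stationarity all the $W_i$ are conditionally independent. As $f$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
By Lemma~\ref{fix}(i), some $\nu\ne\delta_{\bar1}$ fixes $\mu$. Take the distance chain of $\nu$, independent of $X$. By induction on $k$, the process $(X_{N_k(i)})_{i\in\Z}$ has law $\mu$. By Section~\ref{rep}, Lemma~\ref{spread} applies to the sets $F_k=\{N_k(1),\dots,N_k(n)\}$.
\end{proof}

\section{Processes that reproduce themselves along one subsequence}

To prove Theorem~\ref{thD} we will construct a translation-invariant metric on $\Z$ for which $n\mapsto s_n$ is an isometry. If the metric is discrete, periodicity comes from a prediction argument. The next lemma handles the other case.

\begin{lem}\label{isom}
Let $d:\Z\to[0,\infty)$ be even and subadditive, vanish only at $0$, and satisfy $\inf_{t\ne0}d(t)=0$. Suppose that $s_n\le Cn$ and $d(s_n-s_m)=d(n-m)$ for all $n,m\ge1$. Then there is $q\ge1$ such that $g_{n+q}=g_n$ outside a set of density zero.
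\end{lem}

\begin{proof}
We use repeatedly the identity
\begin{equation}\label{diff}
g_{n+t}-g_n=(s_{n+1+t}-s_{n+1})-(s_{n+t}-s_n).
\end{equation}
Let $Q$ be the set of $q\ge1$ such that $q$ divides $s_{n+q}-s_n$ for all $n$. It contains $1$ and is closed under least common multiples.

Suppose first that $Q$ is infinite. Choose $q_1<q_2<\cdots$ in $Q$, each dividing the next. Let $g^{(i)}_n\in\{1,\dots,q_i\}$ be congruent to $g_n$ modulo $q_i$. By~\eqref{diff}, the sequence $g^{(i)}$ has period $q_i$. Its sum over a period is divisible by $q_i$, so its mean is an integer. We have $g^{(i)}\le g^{(i+1)}\le g$, so these integers are non-decreasing and at most $C$. They are therefore eventually constant. Two ordered periodic sequences with the same mean coincide, and $g^{(i)}\to g$ pointwise. Hence $g$ is periodic.

Now suppose that $Q$ is finite and let $q$ be its largest element. Every element of $Q$ divides $q$. For $\eps>0$ let $B_\eps=\{t\ne0:d(t)<\eps\}$. Let $|u|_\eps\in[0,\infty]$ be the least number of terms in a representation of $u$ as a sum of elements of $B_\eps$. For $n,u\ge1$,
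\begin{equation}\label{lip}
|s_{n+u}-s_n|_\eps\le|u|_\eps .
\end{equation}
Indeed, walk from $n$ to $n+u$ with steps in $B_\eps$, taking the positive steps first so as to stay in $\N$. The image of this walk under $s$ also has steps in $B_\eps$. By~\eqref{lip}, the positive generator of the nonzero group $\{u:|u|_\eps<\infty\}$ belongs to $Q$. Thus $1\le|q|_\eps<\infty$.

Let $m_\eps$ be the least positive element of $B_{2\eps}$. Then $m_\eps\to\infty$ as $\eps\to0$. Fix $t\in B_\eps$. By~\eqref{diff}, $|g_{n+t}-g_n|_\eps\le2$. Moreover, if $g_{n+t}\ne g_n$, then the difference lies in $B_{2\eps}$, so one of these two gaps exceeds $m_\eps$. Gaps exceeding $m_\eps$ occur with upper density at most $C/m_\eps$. So the upper Ces\`aro mean of $|g_{n+t}-g_n|_\eps$ is at most $4C/m_\eps$. Writing $q$ as a sum of $|q|_\eps$ elements of $B_\eps$, we get
\[
\limsup_{L\to\infty}\frac1L\sum_{n=1}^L|g_{n+q}-g_n|_\eps\le\frac{4C}{m_\eps}\,|q|_\eps .
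\]
Assume that $g_{n+q}\ne g_n$ on a set of positive upper density. Since large gaps are rare, $g_{n+q}-g_n$ takes some fixed value $j\ne0$ on a set of positive upper density. Then $j$ lies in the group
\[
\Gamma=\{u\in\Z:\ |u|_\eps/|q|_\eps\to0\text{ as }\eps\to0\}.
\]
By~\eqref{lip}, the positive generator of $\Gamma$ belongs to $Q$ and hence divides $q$. So $q\in\Gamma$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
We may assume that infinitely many gaps exceed $1$. Consider the $n$-element sets $F\subset\N$ for which $X_F$ has the law of $(X_1,\dots,X_n)$. This family is closed under translation to the right and under the map $i\mapsto s_i$. By translating suitably and applying this map, we can increase any chosen gap of $F$ without decreasing the others. Lemma~\ref{spread} shows that the $X_i$ are conditionally independent given $\Pi$.

Let $P_n=(\PP(X_n=a\mid\Pi))_{a\in\Lambda}$, and let $\|\cdot\|$ be the $L^2$-norm of $\ell^2(\Lambda)$-valued random variables. Put $d(t)=\|P_t-P_0\|$. If $d(p)=0$ for some $p\ge1$, then $X$ is periodically independent. So assume that $d$ vanishes only at $0$.

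Let $\varphi_L(X_1,\dots,X_L)$ be the conditional law of $X_0$ given $X_1,\dots,X_L$. By conditional independence it equals $\E[P_0\mid X_1,\dots,X_L]$, which converges to $P_0$. Hence
\[
\eps_L^2:=\|P_0-\varphi_L(X_1,\dots,X_L)\|^2=\|P_0\|^2-\|\varphi_L(X_1,\dots,X_L)\|^2\longrightarrow0 .
\]
By hypothesis, $\varphi_L(X_{s_{n+1}},\dots,X_{s_{n+L}})$ is the conditional law of $X_{s_n}$ given these $L$ variables, and it has the same norm as $\varphi_L(X_1,\dots,X_L)$. By conditional independence it is also the conditional expectation of $P_{s_n}$ given these variables. The Pythagorean theorem gives
\begin{equation}\label{pred}
\|P_{s_n}-\varphi_L(X_{s_{n+1}},\dots,X_{s_{n+L}})\|=\eps_L\qquad(n\ge1).
\end{equation}
Using the hypothesis once more and letting $L\to\infty$, we obtain $d(s_n-s_m)=d(n-m)$. If $\inf_{t\ne0}d(t)=0$, Lemma~\ref{isom} finishes the proof.

Otherwise choose $L\ge2$ with $2\eps_L<\inf_{t\ne0}d(t)$. We now follow the classical argument of Szeg\H{o} and of Morse and Hedlund (compare~\cite{BSW}). If $g_{n+i}=g_{m+i}$ for $1\le i<L$, then~\eqref{pred} and stationarity give $d(g_n-g_m)\le2\eps_L$, so $g_n=g_m$. Thus a word of $L-1$ consecutive gaps determines all earlier gaps. Since $s_n\le Cn$, some such word occurs infinitely often. If $q$ is the distance between two of its occurrences, then $g$ has period $q$ up to every occurrence, and hence everywhere.
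\end{proof}

\begin{cor}\label{disj}
Let $\nu$ be an ergodic measure on $\N^\Z$ with finite mean that fixes $\mu$ and is disjoint from $\mu$. Then $\mu_y=\mu$ for $\nu$-almost every $y$. Moreover, $\nu$ is periodic or $\mu$ is periodically independent.
\end{cor}

\begin{proof}
The measure $\int\mu_y\times\delta_y\,d\nu(y)$ is a joining of $\mu$ and $\nu$, so it is the product. This is the first claim. For the second, apply Theorem~\ref{thD} to $s_n=r_n(y)$, where $y$ is typical for $\nu$.
\end{proof}

Without disjointness we know only that the measures $\mu_y$ have average $\mu$. The next section deals with this difficulty.

\section{Spectral measures fixed by random selection}\label{spec}

Throughout this section $\nu\neq\delta_{\bar1}$ is an ergodic measure on $Y=\{1,\dots,G\}^\Z$ and $(N_k)$ is its distance chain. Put
\[
\rho(n)=\nu(y_n\ne y_0).
\]
By~\eqref{coc}, this is the probability that $r_n(Ry)\ne r_n(y)$. These two numbers always differ by less than $G$. We call $\nu$ \emph{noisy} if $\sum_k\rho(N_k)=\infty$ almost surely, for every starting point $n\ge1$.

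\begin{lem}\label{quiet}
If $\nu$ is not noisy, then it has discrete spectrum. If in addition it is periodic, then its mean is an integer.
\end{lem}

\begin{proof}
Fix a trajectory with $N_k\to\infty$ and $\sum_k\rho(N_k)<\infty$. The spectral measure $\tau$ of the indicator of $\{y_0=i\}$ satisfies $\int|z^{N_k}-1|^2\,d\tau\le\rho(N_k)$. So $\tau$ is carried by $\{z:z^{N_k}\to1\}$.

Because $N_{k+1}\le GN_k$, this set is countable, as observed by Eggleston~\cite{Eg}. Indeed, suppose that $N_k\alpha$ and $N_k\alpha'$ are within $1/(8G)$ of $\Z$ for all $k\ge k_0$. If $0<N_{k_0}|\alpha-\alpha'|<1/(2G)$, then some $N_k|\alpha-\alpha'|$ lies in $[1/(2G),1/2]$, which is impossible. So each $k_0$ admits only finitely many $\alpha$ modulo $1$. The indicators generate the system, hence the spectrum is discrete.

If $\nu$ has minimal period $q$ and mean $\beta$, then $\rho(n)\ge1/q$ unless $q$ divides $n$. So for large $k$ the number $N_k$ is divisible by $q$, and $N_{k+1}=\beta N_k$. Since all $N_k$ are integers, so is $\beta$.
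\end{proof}

For a finite measure $\sigma$ on the unit circle $\T$ write $\hat\sigma(n)=\int z^n\,d\sigma$. For $z\in\T$ let $K(z,\cdot)$ be the spectral measure of the function $1$ under the unitary operator $U_z\varphi(y)=z^{y_0}\varphi(Ry)$ on $L^2(\nu)$. Its $n$th Fourier coefficient is $\int z^{r_n(y)}\,d\nu(y)$. Thus $K$ is a Markov kernel on $\T$, weakly continuous in $z$, and
\[
\widehat{\sigma K}(n)=\int\hat\sigma(r_n(y))\,d\nu(y).
\]
A probability measure $\sigma$ is \emph{stationary} if $\sigma K=\sigma$. The following theorem is the core of the paper.

\begin{thm}\label{rigid}
If $\nu$ is noisy, then every stationary measure is a convex combination of Lebesgue measure and point masses at roots of unity of order less than $G$.
\end{thm}

By Choquet's theorem it suffices to treat extreme stationary measures. For the rest of the section, $\nu$ is noisy and $\sigma$ is an extreme stationary measure not carried by the roots of unity of order less than $G$. We write $c=\hat\sigma$, and we must show that $c(n)=0$ for $n\ge1$.

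\subsection{Absence of almost periods}

\begin{lem}\label{norig}
Let $\tau_0,\tau_1,\dots$ be finite measures on $\T$ with $\tau_k=\tau_{k+1}K$, and put $d_k(n)=\|z^n-1\|_{L^2(\tau_k)}$. If $d_k(j)\ge\delta$ for all $k$ and all $0<j<G$, then $d_0(n)\ge\delta/2$ for every $n\ne0$.
\end{lem}

\begin{proof}
Start the chain at $|n|$. The sequence $d_k(N_k)^2$ is a bounded martingale. If $y_N\ne y_0$, the triangle inequality shows that $d_{k+1}$ is at least $\delta/2$ at one of the points $r_N(y)$ and $r_N(Ry)$. So the conditional probability of the event $d_{k+1}(N_{k+1})\ge\delta/2$ is at least $\rho(N_k)/2$. This event therefore occurs infinitely often, and the limit of the martingale is at least $\delta^2/4$. Now take expectations.
\end{proof}

\begin{lem}\label{cont}
The measure $\sigma$ is continuous.
\end{lem}

\begin{proof}
Fix $\lambda\in\T$. If $K(z,\{\lambda\})>0$, then $U_z$ has an eigenfunction with eigenvalue $\lambda$, and its modulus is constant by ergodicity. If this happens for both $z$ and $z'$, the quotient $\varphi$ of the two eigenfunctions satisfies $(z/z')^{y_0}\varphi(Ry)=\varphi(y)$. This means that $z'/z$ is an eigenvalue of the tower of height $y_0$ over $(Y,\nu,R)$. So $K(z,\{\lambda\})>0$ for only countably many $z$, and $K$ maps continuous measures to continuous measures.

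The continuous part $\sigma_c$ of $\sigma$ thus satisfies $\sigma_cK\le\sigma_c$, with equality because the masses agree. By extremality, $\sigma$ is continuous or purely atomic. In the second case $\inf_{n\ne0}\|z^n-1\|_{L^2(\sigma)}=0$. Lemma~\ref{norig} with $\tau_k=\sigma$ then gives $z^j=1$ almost everywhere for some $0<j<G$, which we have excluded.
\end{proof}

\subsection{Correlated coordinates usually see the same gaps}
The next lemma uses weak limits of the characters $z^n$ in $L^2(\sigma)$, a classical tool in the study of singular measures (see~\cite{HMP}). Its uniformity in the starting point will be important.

\begin{lem}\label{sync}
As $L\to\infty$,
\[
\sup_{n\ge1}\ \frac1L\sum_{k=0}^{L-1}\E\big[\,|c(N_k(n))|\,\rho(N_k(n))\big]\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $\mathcal H=L^2(\sigma)$. By stationarity and~\eqref{coc}, the formula $V_yz^m=z^{r_m(y)}$ extends to an isometry $V:\mathcal H\to L^2(\nu;\mathcal H)$. We take a version of $V_yf$ that is jointly measurable in $(y,f)$. For each $f$ and almost every $y$,
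\begin{equation}\label{Vc}
V_y(z^mf)=z^{r_m(y)}\,V_{R^my}f .
\end{equation}
The set $\mathcal B=\{f\in\mathcal H:|f|\le1\}$ is compact and metrizable in the weak topology.

\emph{Step 1: a limit object.} Suppose that the averages stay above a positive constant along some $L_i\to\infty$ and starting points $n_i$. Let $N=N_k(n_i)$ with $k$ uniform in $\{0,\dots,L_i-1\}$, and let $y$ have law $\nu$ and be independent of $N$. Along a subsequence, the random elements
\[
\big(z^N,\ y,\ R^Ny,\ (z^{r_N(R^my)})_{m\in\Z}\big)\in\mathcal B\times Y\times Y\times\mathcal B^\Z
\]
converge in law to some $(\chi,y,y',(\chi_m)_{m\in\Z})$. Let $\pi$ be the law of $\chi$. The limit has these properties:
\begin{enumerate}[(a)]
\item each of $y$ and $y'$ has law $\nu$ and is independent of $\chi$;
\item each $\chi_m$ has law $\pi$;
\item $\chi_m=z^{r_m(y')-r_m(y)}\chi_0$;
\item $\E[\langle\chi_m,V_{R^my}f\rangle\mid\chi]=\langle\chi,f\rangle$ for every $f\in\mathcal H$;
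\item with positive probability, $\chi\ne0$ and $y'_0\ne y_0$.
\end{enumerate}
Indeed, (a) and (c) hold before the limit, and (b) holds up to an error $2/L_i$. For $f=z^l$, (d) holds before the limit because $V$ is an isometry. It passes to the limit on testing against continuous functions of $\chi$, and extends to all $f$ by density. Finally, the averages in the lemma converge to $\E[|\langle\chi,1\rangle|\1_{\{y_0'\ne y_0\}}]$, which gives (e).

\emph{Step 2: the limit evolves by $V$.} Approximating $\chi$ in norm by finitely valued functions of $\chi$, we may put $f=\chi$ in (d). We obtain
\[
\E\langle\chi_m,V_{R^my}\chi\rangle=\E\|\chi\|^2=\E\|\chi_m\|^2=\E\|V_{R^my}\chi\|^2 .
\]
Hence $\chi_m=V_{R^my}\chi$ almost surely. In particular, $\pi$ is invariant for the Markov chain $\chi\mapsto V_y\chi$. By (c) and~\eqref{Vc}, almost surely
\begin{equation}\label{mult}
V_y(z^m\chi)=z^{r_m(y')}\,V_y\chi\qquad\text{for all }m\in\Z .
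\end{equation}
Also by (c), $|V_{Ry}\chi|=|V_y\chi|$. By ergodicity of $\nu$, the function $|V_y\chi|$ depends on $\chi$ alone. So~\eqref{mult} and (a) give
\[
\int z^m|\chi|^2\,d\sigma=\E\big[\langle V_y(z^m\chi),V_y\chi\rangle\mid\chi\big]=\iint z^{r_m(w)}\,|V_y\chi|^2\,d\sigma\,d\nu(w).
\]
That is, $|\chi|^2\sigma=(|V_y\chi|^2\sigma)K$. In particular $\|V_y\chi\|=\|\chi\|$.

Fix $a>0$. A typical trajectory of the Markov chain from $\chi$ now provides measures $\tau_k\le\sigma$ of mass $\|\chi\|^2$, with $\tau_0=|\chi|^2\sigma$ and $\tau_k=\tau_{k+1}K$. Since $\sigma$ is continuous, some neighborhood of the roots of unity of order less than $G$ has $\sigma$-measure below $a^2/2$. Therefore Lemma~\ref{norig} gives $\delta(a)>0$ such that, for $\pi$-almost every $\chi$,
\begin{equation}\label{sep}
\|\chi\|\ge a\quad\Longrightarrow\quad\|(z^n-1)\chi\|\ge\delta(a)\ \text{ for all }n\ne0 .
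\end{equation}

\emph{Step 3: a contradiction with tightness.} By (c) and (e), there are $a>0$, $j\ne0$ and an event of probability $p>0$ on which $\|\chi_0\|\ge a$ and $\chi_1=z^j\chi_0$. Run the Markov chain from $\psi_0=\chi_0$ and from $\psi_0'=\chi_1$, using for both the same fresh independent elements of $Y$. The resulting $\psi_k$ and $\psi_k'$ both have law $\pi$. At each step, draw a companion $y'$ according to its conditional law given $(\chi,y)$, where $\chi$ is the current value of $\psi$ and $y$ is the element being used. By (a), this companion has law $\nu$ given the past. So~\eqref{mult} shows that on our event
\[
\psi_k'=z^{D_k}\psi_k,\qquad\|\psi_k\|\ge a,
\]
where $(D_k)$ is a distance chain started at $j$. In particular $|D_k|\to\infty$.

The weak and norm topologies of $\mathcal H$ have the same Borel sets. Hence there is a norm-compact set $\mathcal C$ with $\pi(\mathcal C)>1-p/4$, all of whose elements satisfy~\eqref{sep}. For each $k$, with probability at least $p/2$ our event occurs and $\psi_k,\psi'_k\in\mathcal C$. So there is a realization in which this holds for infinitely many $k$. Along a subsequence, $\psi_k$ and $z^{D_k}\psi_k$ both converge in norm and the $D_k$ are distinct. Then $\|(z^{D_k-D_l}-1)\psi_k\|\to0$ as $k,l\to\infty$ in this subsequence, contrary to~\eqref{sep}.
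\end{proof}

\subsection{The last perturbation before a calm period}
If a correlation survives, then perturbations are rare by Lemma~\ref{sync}, yet they never stop. We examine a perturbation that is followed by a long calm period. Roughly speaking, the two possible distances $N$ and $N+j$ then satisfy $c(N+j)\approx c(N)c(j)$, whereas martingale convergence demands $c(N+j)\approx c(N)$. To make this precise we replace $c$ by a conditional version.

\begin{proof}[Proof of Theorem~\ref{rigid}]
\emph{Step 1: a martingale.} On an auxiliary probability space, with expectation $\bE$ and $L^2$-norm $\|\cdot\|$, take a stationary sequence $(z_k)_{k\in\Z}$ with marginal $\sigma$ that is a Markov chain in reverse time. That is, the law of $z_k$ given $z_{k+1},z_{k+2},\dots$ is $K(z_{k+1},\cdot)$. Let $\F_k$ be generated by $z_k,z_{k+1},\dots$, let $\D=\bigcap_k\F_k$, and put
\[
M_k(m)=\bE[z_k^m\mid\D].
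\]
Then $\bE M_k(m)=c(m)$ and $M_k(m)=\int M_{k+1}(r_m(y))\,d\nu(y)$.

Start the distance chain at $n\ge1$. From now on, probabilities refer to $y^1,y^2,\dots$. The sequence $M_k(N_k)$ is a bounded martingale with values in the Hilbert space $L^2(\D)$. It converges almost surely to a limit $M_\infty$, and $c(N_k)\to\bE M_\infty$. Since $c(n)=\E\,c(N_k)$, it suffices to prove that $c(N_k)\to0$ almost surely. Suppose instead that for some $a>0$ the event
\[
\Omega_a=\{\lim_k|c(N_k)|>a\}
\]
has positive probability. On this event $\|M_\infty\|\ge a$.

Let $0<|j|<G$. On the set where $M_k(j)=1$ we have $z_k^j=1$, so this set is null by Lemma~\ref{cont}. The law of $M_k(j)$ does not depend on $k$. Hence there is $\eps>0$ such that, for all such $j$ and all $k$,
\begin{equation}\label{cost}
\|\Phi\cdot(1-M_k(j))\|\ge4\eps\qquad\text{whenever }|\Phi|\le1\text{ and }\|\Phi\|\ge a .
\end{equation}
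By the reverse martingale theorem we can fix $\ell\ge1$ such that, again for all such $j$ and all $k$,
\begin{equation}\label{tail}
\big\|\bE[z_k^j\mid\F_{k+\ell}]-M_k(j)\big\|\le\eps .
\end{equation}

For $h=(h_0,\dots,h_\ell)\in\Z^{\ell+1}$, let $N^h_{k+\ell}$ be the value that the chain takes at time $k+\ell$ when $y^{k+i}$ is replaced by $R^{h_i}y^{k+i}$ for $0\le i\le\ell$. The pairs $(N_{k-1},N^h_{k+\ell})$ and $(N_{k-1},N_{k+\ell})$ have the same law. Martingale increments are orthogonal, so
\[
\sum_{k\ge1}\E\big\|M_{k+\ell}(N^h_{k+\ell})-M_{k-1}(N_{k-1})\big\|^2\le\ell+1 .
\]
Thus, almost surely,
\begin{equation}\label{stable}
M_{k+\ell}(N^h_{k+\ell})\to M_\infty\quad\text{as }k\to\infty,\text{ for every }h .
\end{equation}

\emph{Step 2: calm periods.} Put $A=G^{\ell+1}$. For $H\ge1$, call a time $k$
\begin{itemize}
\item \emph{$H$-synchronized} if $y^k_{N_{k-1}+m}=y^k_m$ for all $|m|\le H+A$;
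\item \emph{$H$-typical} if, for every $|D|\le A$, the empirical distribution of $r_D(R^ty^k)$, $0\le t<H$, is within $\eps/\ell$ of the $\nu$-law of $r_D$, the distance being the sum of the absolute differences;
\item \emph{$H$-calm} if it is both.
\end{itemize}
The probability of being $H$-typical tends to $1$ as $H\to\infty$, by the ergodic theorem. Given the past, time $k$ fails to be $H$-synchronized with probability at most $(2H+2A+1)\rho(N_{k-1})$.

We choose three constants in turn. Choose $H_1$ so that a time fails to be $H_1$-typical with probability below $1/(20\ell)$. By Lemma~\ref{sync}, choose a multiple $L$ of $\ell$ such that, whatever the value of $N_k$, the expected number of times $i\in(k,k+L]$ that are not $H_1$-calm and satisfy $|c(N_{i-1})|>a$ is at most $L/(10\ell)$. Finally, choose $H_2$ so that a time fails to be $H_2$-typical with probability below $1/(10L)$. Call a time \emph{calm} if it is $H_1$-calm or $H_2$-calm. We claim that, almost surely on $\Omega_a$, there are infinitely many $k$ such that
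\begin{equation}\label{good}
k\text{ is not $H_2$-synchronized, and }k+1,\dots,k+\ell\text{ are calm.}
\end{equation}

Let $E_k$ be the event that $(k,k+L]$ contains $\ell$ consecutive $H_1$-calm times and that all times in $(k,k+L]$ are $H_2$-typical. By L\'evy's zero-one law, on $\Omega_a$ and for large $k$, the probability that $|c(N_i)|>a$ for all $i\ge k$, given $y^1,\dots,y^k$, is at least $9/10$. An interval of length $L$ without $\ell$ consecutive $H_1$-calm times contains at least $L/\ell$ times that are not $H_1$-calm. By Markov's inequality, the conditional probability of $E_k$ is therefore at least $7/10$ for these $k$.

Since $\nu$ is noisy, almost surely $y^k_{N_{k-1}}\ne y^k_0$ for infinitely many $k$. Among these times choose successive stopping times more than $L$ apart. By the conditional Borel--Cantelli lemma, $E_\kappa$ occurs for infinitely many of these stopping times $\kappa$, almost surely on $\Omega_a$. Such a $\kappa$ is not synchronized for any $H$. Let $k\ge\kappa$ be the last time that is not calm and precedes the run of $H_1$-calm times provided by $E_\kappa$. The next $\ell$ times are calm. Either $k=\kappa$, or $k$ is $H_2$-typical and not $H_2$-calm. In both cases $k$ is not $H_2$-synchronized. This proves the claim.

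\emph{Step 3: factorization.} Fix a realization in $\Omega_a$ for which~\eqref{stable} holds and~\eqref{good} holds infinitely often, and let $k$ satisfy~\eqref{good}. By~\eqref{coc}, the function $t\mapsto r_{N_{k-1}}(R^ty^k)$ is not constant on $|t|\le H_2+A+1$, and its increments have modulus less than $G$. So for some $h_0$ in this range its value is $N_k+j$ with $0<|j|<G$.

For $1\le i\le\ell$ let $H^{(i)}\in\{H_1,H_2\}$ be such that $k+i$ is $H^{(i)}$-calm. Choose $h_1,\dots,h_\ell$ independently, with $h_i$ uniform in $\{0,\dots,H^{(i)}-1\}$, and write $\operatorname{avg}$ for the average over these choices. Define
\[
D_0=j,\qquad D_i=r_{D_{i-1}}(R^{h_i}y^{k+i}),
\]
so that $|D_i|\le A$. For $N=N_{k+i-1}$, $y=y^{k+i}$ and $|D|\le A$, synchronization and~\eqref{coc} give
\[
r_{N+D}(R^{h_i}y)=r_N(R^{h_i}y)+r_D(R^{N+h_i}y)=r_N(y)+r_D(R^{h_i}y).
\]
By induction, $N^h_{k+\ell}=N_{k+\ell}+D_\ell$. By typicality, the law of $D_\ell$ is within $\eps$ of the law of $N_\ell(j)$. Hence $\operatorname{avg}z_{k+\ell}^{D_\ell}$ is uniformly within $\eps$ of $\bE[z_k^j\mid\F_{k+\ell}]$. By~\eqref{tail}, it is within $2\eps$ of $M_k(j)$ in norm. Multiply by $z_{k+\ell}^{N_{k+\ell}}$ and condition on $\D$. This gives
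\[
\big\|\operatorname{avg}M_{k+\ell}(N^h_{k+\ell})-M_{k+\ell}(N_{k+\ell})\,M_k(j)\big\|\le2\eps .
\]
The vector $h$ ranges over a finite set that does not depend on $k$. So~\eqref{stable} yields $\|M_\infty(1-M_k(j))\|\le3\eps$ when $k$ is large. This contradicts~\eqref{cost}.
\end{proof}

\section{Preservation along syndetic sets}

\begin{prop}\label{discrete}
Suppose that one of the pair correlations of $\mu$ is not periodic. If an ergodic measure $\nu$ on $\{1,\dots,G\}^\Z$ fixes $\mu$, then $\nu$ has discrete spectrum. If $\nu$ is periodic, its mean is an integer.
\end{prop}

\begin{proof}
We may assume that $\nu\ne\delta_{\bar1}$. Let $f:\Lambda\to\mathbb C$ be bounded. Since $\nu$ fixes $\mu$, the spectral measure $\sigma$ of $f(X_0)$ satisfies $\sigma K=\sigma$. If $\nu$ were noisy, then by Theorem~\ref{rigid} the sequence $\E[f(X_n)\overline{f(X_0)}]$, $n\ge1$, would have period $G!$. By polarization, so would all pair correlations. Hence $\nu$ is not noisy, and Lemma~\ref{quiet} applies.
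\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
By Lemma~\ref{fix}(i), almost every ergodic component $\nu$ fixes $\mu$. By Proposition~\ref{discrete} it has discrete spectrum. If it shares no eigenvalue other than $1$ with $\mu$, then it is disjoint from $\mu$. The assumption on correlations shows that $\mu$ is not periodically independent. So $\nu$ is periodic by Corollary~\ref{disj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
By weak mixing, $\PP(X_0=a,X_n=b)$ tends to $\mu([a])\mu([b])$ along a set of density one. If all pair correlations were periodic, $\mu$ would therefore be pairwise independent. So Proposition~\ref{discrete} and Theorem~\ref{thB} apply to $\mu$.

Clearly (i) implies (ii). Assume (ii). By Theorem~\ref{thB}, almost every ergodic component of a gap measure is periodic. It fixes $\mu$ and is disjoint from $\mu$, so Corollary~\ref{disj} gives (iii).

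Assume (iii). As $S$ is syndetic, every measure derived from $S$ is the tower of height $y_0$ over a gap measure. It is thus carried by periodic points, and so is disjoint from $\mu$. All gap measures fix $\mu$, and Lemma~\ref{fix}(ii) gives (i).

Finally, if $y$ is periodic and $\mu_y=\mu$, then the invariant measure on the orbit of $y$ fixes $\mu$. Its mean is an integer by Proposition~\ref{discrete}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corE}]
The set $\{\lfloor\beta n\rfloor\}$ has one derived measure and one gap measure $\nu$. Both are ergodic with discrete spectrum, hence disjoint from $\mu$. By Lemma~\ref{fix}(ii) it suffices to show that $\nu$ does not fix $\mu$. For irrational $\beta$ the measure $\nu$ is not periodic, and this follows from Corollary~\ref{disj}. In the remaining cases the set violates condition (iii) of Theorem~\ref{thA}, so it does not preserve $\mu$-normality. By Lemma~\ref{fix}(ii) it destroys it.
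\end{proof}

\begin{rem}
Theorem~\ref{thC} restricts the pairwise independent exceptions. Suppose that an ergodic measure $\mu$ is pairwise independent, is not i.i.d., and has a non-superficial normality-preserving set. Then some function $\PP(X_0=a\mid\Pi)-\mu([a])$ is nonzero and orthogonal to all its other shifts. So the Pinsker factor has a Lebesgue component in its spectrum. Consequently, conditions (i)--(iii) of Theorem~\ref{thA} are also equivalent for every weakly mixing, non-i.i.d.\ measure whose Pinsker factor has singular spectrum.
\end{rem}

\section{Examples}

The first example shows that the periodic sets in Theorem~\ref{thA} do occur, and that they need not be arithmetic progressions.

\begin{example}\label{ex1}
Consider the Riesz product $\prod_{k\ge0}(1+\cos2\pi3^kt)$. It is a continuous measure whose Fourier coefficients satisfy $c(3n)=c(n)$ and $c(1)=\frac12$. Let $\mu$ be the law of the signs of the stationary Gaussian process with covariance $c$. Then $\mu$ is weakly mixing and not pairwise independent, and $(X_{3n})$ has law $\mu$. By Theorem~\ref{thA}, the set $3\N$ preserves $\mu$-normality.

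Now use instead the covariance $c'(2n)=c(n)$, $c'(2n+1)=0$, whose spectral measure is again continuous. Let $y$ alternate between $1$ and $5$. Then $r_n(y)-r_m(y)$ equals $3(n-m)$ when $n-m$ is even, and is odd otherwise. So $\mu_y=\mu$, and the set $6\N\cup(6\N+1)$ preserves $\mu$-normality.
\end{example}

The density assumption in Theorem~\ref{thD} cannot be dropped.

\begin{example}
Let $\theta$ be a Haar-distributed $2$-adic integer and let $b(\theta)\in\{0,1\}$ be the parity of its $2$-adic valuation. The process $X_n=b(n-\theta)$ has entropy zero and is not periodic, so it is not periodically independent. The map $s(n)=2n^2+n$ is a measure-preserving isometric bijection of the $2$-adic integers. Hence $X_{s(n)}=b(n-s^{-1}(\theta))$, and this process has the law of $X$. The gaps $4n+3$ are all different.
\end{example}

In Theorem~\ref{rigid}, ``noisy'' cannot be replaced by ``not periodic''. This is why the proof of Theorem~\ref{thA} needs Theorem~\ref{thD} as well.

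\begin{example}\label{ex3}
With $b$ and $\theta$ as above, let $\nu$ be the law of $y_n=4+b(\theta+n+1)-b(\theta+n)$. Then $r_N=4N+b(\theta+N)-b(\theta)$ is nonconstant for every $N\ne0$, so $\nu$ is not periodic. If $4^m$ divides $N$, then $r_N=4N$ with probability at least $1-4^{-m}$.

Let $\omega=e^{2\pi i/3}$ and let $\sigma$ be a limit point of the Ces\`aro averages of $\delta_\omega K^k$. This measure is stationary, and $\hat\sigma(4^m)\to\omega$ and $\hat\sigma(3\cdot4^m)\to1$. If $\sigma$ had the form described in Theorem~\ref{rigid}, then $\hat\sigma$ would take finitely many values, so $\hat\sigma(N)=1$ for $N=3\cdot4^m$ with $m$ large. By stationarity, $\hat\sigma$ would equal $1$ at every value of $r_N$, and thus at two consecutive integers. This would force $\sigma=\delta_1$, contrary to $\hat\sigma(4^m)\to\omega$.
\end{example}

\section{Open questions}\label{open}

Our results suggest that one alternative governs all ergodic measures.

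\begin{que}
Let $\mu$ be ergodic and not periodically independent. Is every set that preserves $\mu$-normality locally periodic?
\end{que}

By Theorem~\ref{thC} and Corollary~\ref{disj}, in a counterexample the symbols are conditionally independent over the Pinsker factor, and some non-periodic ergodic component of a gap measure is not disjoint from $\mu$. By Theorem~\ref{thB}, one of three things must happen in addition: the gaps are unbounded, all pair correlations are periodic, or such a component has discrete spectrum and shares a nontrivial eigenvalue with $\mu$. Example~\ref{ex3} shows that the equation $\sigma K=\sigma$ alone cannot exclude the third case.

One may also ask which periodic patterns can belong to the same measure.

\begin{que}
Can both $2\N$ and $3\N$ preserve $\mu$-normality for a weakly mixing measure $\mu$ that is not pairwise independent?
\end{que}

By Theorem~\ref{thA} and the Gaussian construction of Example~\ref{ex1}, such a measure exists if and only if some continuous probability measure on $\T$, other than Lebesgue measure, is invariant under both $z\mapsto z^2$ and $z\mapsto z^3$. So this question is a form of Furstenberg's $\times2,\times3$ problem.

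\begin{thebibliography}{HMP}

\bibitem[AD]{AD} A.~Abrams and T.~Downarowicz, \emph{Destruction of CPE-normality along deterministic sequences}, arXiv preprint, 2022.

\bibitem[BSW]{BSW} A.~Borichev, M.~Sodin and B.~Weiss, \emph{Spectra of stationary processes on $\Z$}, in: 50 Years with Hardy Spaces, Oper. Theory Adv. Appl. 261, Birkh\"auser, 2018, 141--157.

\bibitem[Eg]{Eg} H.~G.~Eggleston, \emph{Sets of fractional dimensions which occur in some problems of number theory}, Proc. London Math. Soc. 54 (1952), 42--93.

\bibitem[Fr]{Fr} N.~Frantzikinakis, \emph{The structure of strongly stationary systems}, J. Anal. Math. 93 (2004), 359--388.

\bibitem[Gl]{Gl} E.~Glasner, \emph{Ergodic Theory via Joinings}, Amer. Math. Soc., 2003.

\bibitem[HV]{HV} B.~Heersink and J.~Vandehey, \emph{Continued fraction normality is not preserved along arithmetic progressions}, Arch. Math. 106 (2016), 363--370.

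\bibitem[HMP]{HMP} B.~Host, J.-F.~M\'ela and F.~Parreau, \emph{Analyse harmonique des mesures}, Ast\'erisque 135--136 (1986).

\bibitem[Je]{Je} E.~Jenvey, \emph{Strong stationarity and de Finetti's theorem}, J. Anal. Math. 73 (1997), 1--18.

\bibitem[Kal]{Kal} O.~Kallenberg, \emph{Probabilistic Symmetries and Invariance Principles}, Springer, 2005.

\bibitem[Ka]{Ka} T.~Kamae, \emph{Subsequences of normal sequences}, Israel J. Math. 16 (1973), 121--149.

\bibitem[OA]{OA} OpenAI, \emph{Rokhlin's multiple-mixing problem for one transformation}, preprint, 2026, github.com/openai/math.

\bibitem[Pa]{Pa} W.~Parry, \emph{Entropy and Generators in Ergodic Theory}, Benjamin, 1969.

\bibitem[Ry]{Ry} C.~Ryll-Nardzewski, \emph{On stationary sequences of random variables and the de Finetti's equivalence}, Colloq. Math. 4 (1957), 149--156.

\bibitem[Wa]{Wa} D.~D.~Wall, \emph{Normal Numbers}, Ph.D. thesis, University of California, Berkeley, 1949.

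\bibitem[We]{We} B.~Weiss, \emph{Normal sequences as collectives}, Proc. Symp. on Topological Dynamics and Ergodic Theory, Univ. of Kentucky, 1971.

\end{thebibliography}

\end{document}
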